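\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title[A short proof of interpolation in $\pp^4$]{A short proof of interpolation for Brill--Noether curves in $\pp^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Larson and Vogt that determines when the twisted normal bundle of a general Brill--Noether curve in $\pp^4$ satisfies interpolation. The proof rests on classical Brill--Noether theory and the residue theorem. It uses no earlier interpolation theorem and no computer calculation.
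\end{abstract}

\maketitle

\section{Introduction}

How many general points of $\pp^4$ can lie on a curve of degree $d$ and genus $g$, and does the answer change if $d$ of the points are placed in a hyperplane? For curves of general moduli the question makes sense when
\[\rho(d,g) := 5d-4g-20 \geq 0.\]
The nondegenerate maps from such curves then lie in a single component of the space of stable maps, whose members are called \defi{Brill--Noether curves} (BN-curves).

The deformations of a curve $C$ that fix a hyperplane section are governed by the twisted normal bundle $N_C(-1)$, so the question leads to the following property. A vector bundle $M$ on a smooth curve \defi{satisfies interpolation} if $h^1(M)=0$ and, for every $n \geq 0$ and a general effective divisor $E$ of degree $n$, one of $h^0(M(-E))$ and $h^1(M(-E))$ is zero. Our purpose is to give a new proof of the main theorem of Larson and Vogt \cite{p4}, which is an ingredient in Larson's proof of the Maximal Rank Conjecture \cite{mrc}. As in \cite{p4}, the characteristic is zero.

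\begin{ithm}[Larson--Vogt]\label{main}
Let $C \subset \pp^4$ be a general BN-curve of degree $d$ and genus $g$, and let $D$ consist of $d-1$ of the $d$ points of a general hyperplane section.
\begin{enumerate}
\item $N_C(-1)$ satisfies interpolation exactly when $(d,g) \notin \{(6,2),(8,5),(9,6),(10,7)\}$.
\item $N_C(-D)$ satisfies interpolation exactly when $(d,g) \neq (6,2)$.
\end{enumerate}
\end{ithm}

The untwisted statement of \cite{p4} follows.

\begin{icor}\label{notwist}
For $C$ as above, $N_C$ satisfies interpolation exactly when $(d,g) \neq (6,2)$.
\end{icor}

The proof in \cite{p4} starts from the interpolation theorems for nonspecial curves \cite{aly} and for space curves \cite{vogt}, and from Larson's results on hyperplane sections \cite{section} and reducible BN-curves \cite{rbn}. Five kinds of space curves are attached to reduce the problem to a finite list, which is handled by iterated modifications of normal bundles. Three cases are finished by a computer program. Interpolation for the untwisted bundle has since been settled in every $\pp^r$ \cite{lv}. Using that result, Coskun, Jovinelly and Larson \cite{cjl} recently extended part (1), for $g \geq 1$, to all characteristics. Their argument follows the route of \cite{p4} and builds on its treatment of the finite list.

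The proof below depends on none of these results. We measure the failure of interpolation for $N_C(-1)$ by an integer $\delta(d,g) \geq 0$, the \defi{defect}, and prove that
\[\delta(d+1,g) \leq \max(0,\delta(d,g)-2) \qquad \text{and} \qquad \delta(d+8,g+10) \leq \max(0,\delta(d,g)-3).\]
The four exceptional curves have defect at most $3$. So the induction on the genus can start from any of them, and only twelve curves of genus at most $9$ remain to be examined.

The first inequality comes from adding a base point to a linear series on a fixed smooth curve. It is a counterpart of the $1$-secant line degeneration of \cite{aly} and \cite{section}, which leads to the same double vanishing condition.

For the second, we attach a canonical curve $X$ of genus $5$ at six points. Canonical curves are also attached in \cite{section} and \cite[\S 4]{p4}. From the latter we take the idea of applying the residue theorem to $N_X(-1) \simeq K_X^{\oplus 3}$, as well as that of letting marked points fall into nodes. The new point is to apply the residue theorem on both components. The resulting linear conditions are polynomial in the three quadrics that define $X$, and their rank is evident when the quadrics are suitable pairs of hyperplanes.

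Section~\ref{prelim} fixes notation and defines the defect. The two inequalities are proved in Sections~\ref{basepoint} and~\ref{canonical}. Section~\ref{canonical} also treats genus $7$, $8$ and $9$, by a single determinant. Section~\ref{small} treats genus at most $6$, and Section~\ref{proofs} assembles the proof.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

We work over $\cc$. Let $\pp^4$ be the space of lines in $V = \cc^5$. We use one letter for a point and for a chosen vector representing it. A \defi{curve} is an unramified map $Y \to \pp^4$ from a connected nodal curve. Thus $C \cup_\Gamma X$ is glued along $\Gamma$ only, whether or not the images meet elsewhere. We put $M_Y = N_Y(-1)$. This bundle has rank $3$, degree $2d+2g-2$, and Euler characteristic
\[\chi(d,g) := 2d-g+1.\]

At a smooth point $p$ we have $M_Y|_p = V/\hat T_pY$, where $\hat T_pY \subset V$ is the $2$-dimensional subspace corresponding to the tangent line. We regard quadrics as symmetric bilinear forms on $V$. A quadric $Q$ containing a smooth curve $C$ gives a map
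\[dQ \colon M_C \to \O_C(1), \qquad dQ(\sigma)(p) = Q(p,\sigma(p)).\]

\subsection{Brill--Noether Curves}

We use the following classical facts \cite[Ch.~V]{acgh}, \cite{eh83,eh87}. Let $C$ be a general curve of genus $g$, and suppose $\rho(d,g) \geq 0$. The variety $G^4_d(C)$ of linear series is nonempty of pure dimension $\rho(d,g)$, and the Petri map of each series is injective. A general series is very ample. As $C$ varies, the resulting embeddings lie in one component of the space of stable maps.

The next lemma is standard; compare \cite[\S 2]{rbn}. Write $T_Y'$ for the pullback of $T_{\pp^4}$ to a curve $Y$.

\begin{lem}\label{bn}
A nondegenerate curve $Y$ with $H^1(T_Y')=0$ is a BN-curve. This vanishing holds if:
\begin{enumerate}
\item $Y$ is a general BN-curve; or $Y$ is smooth with $h^1(\O_Y(1))=0$; or $Y$ is smooth and nondegenerate with $h^1(\O_Y(1))=1$;
\item $Y = C \cup_\Gamma X$, the vanishing holds for $C$ and $X$, and $\Gamma$ consists of at most six points in linear general position.
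\end{enumerate}
\end{lem}

\begin{proof}
If $H^1(T_Y')=0$, the map extends over every small deformation of the source, and so deforms to a nondegenerate map from a general curve. In (1), the Euler sequence identifies $H^1(T'_Y)^\vee$ with the kernel of $V^\vee \otimes H^0(K_Y(-1)) \to H^0(K_Y)$, which is zero in each case. In (2), use
\[0 \to T_Y' \to T_C' \oplus T_X' \to T_{\pp^4}|_\Gamma \to 0.\]
The last map is onto on sections, because vector fields on $\pp^4$ take arbitrary values along $\Gamma$.
\end{proof}

\subsection{Sections at a Node}

We recall the local description of the normal bundle due to Hartshorne and Hirschowitz \cite{hh}. Let $p$ be a node of $Y$, with branches $C$ and $X$ parameterized in $V$ by $p+ut+O(u^2)$ and $p+v\tau+O(v^2)$. A section $\sigma$ of $M_Y$ induces meromorphic sections $\sigma_C$ of $M_C$ and $\sigma_X$ of $M_X$.

\begin{lem}\label{node}
There is a scalar $r_p$, depending linearly on $\sigma$, with the following properties.
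\begin{enumerate}
\item The sections $\sigma_C - r_p\tau/u$ and $\sigma_X - r_pt/v$ are regular at $p$.
\item If $r_p=0$, then $\sigma_C(p) \equiv \sigma_X(p)$ modulo $\langle p,t,\tau\rangle$.
\item If $\sigma(p)=0$, then $r_p=0$, and $\sigma_C(p) \in \langle\tau\rangle$, and $\sigma_X(p) \in \langle t\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Trivialize $\O(1)$ by a linear form equal to $1$ on $p$, and take local coordinates $u,v,y,z$ in which the branches are the $u$-axis and the $v$-axis. The section $\sigma$ is given by its values $f_1,f_2,f_3 \in \O_{Y,p}$ on the equations $uv,y,z$, and
\[\sigma_C = \frac{f_1}{u}\,\partial_v + f_2\,\partial_y + f_3\,\partial_z, \qquad \sigma_X = \frac{f_1}{v}\,\partial_u + f_2\,\partial_y + f_3\,\partial_z.\]
Take $r_p = f_1(p)$.
\end{proof}

\subsection{Interpolation and the Defect}

Suppose $\rho(d,g) \geq 0$, so that $\chi = \chi(d,g) \geq 9$. For a general BN-curve $C$ and a general effective divisor $E$ of degree $n$, put
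\[a_n = a_n(d,g) := h^0(M_C(-E)).\]

\begin{defin}
The \defi{defect} $\delta(d,g)$ is the least integer $\delta \geq 0$ such that
\[a_n \leq \max(0,\ \chi+\delta-3n) \qquad \text{for all } n \geq 0.\]
\end{defin}

Since $\chi(M_C(-E)) = \chi-3n$, the bundle $M_C$ satisfies interpolation if and only if $\delta(d,g)=0$. Clearly $a_n \leq a_{n+1}+3$, and $a_{n+1}<a_n$ unless $a_n=0$. Hence
\begin{equation}\label{onetwist}
a_n \leq 1 \quad \Longrightarrow \quad \delta(d,g) \leq 3n+a_n-\chi.
\end{equation}

\begin{lem}\label{semi}
Let $Y$ be any BN-curve of degree $d$ and genus $g$, and let $p_1,\dots,p_n$ be points of $Y$, possibly nodes. Then $a_n(d,g)$ is at most the dimension of the kernel of $H^0(M_Y) \to \bigoplus_i M_Y|_{p_i}$.
\end{lem}

\begin{proof}
This dimension is upper semicontinuous on $Y^n$, so we may assume the points are distinct and smooth. It then equals $h^0(M_Y(-p_1-\dots-p_n))$, which is upper semicontinuous as the pointed curve deforms.
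\end{proof}

\section{Degeneration with a Base Point}\label{basepoint}

Let $C$ be a smooth curve and $E$ an effective divisor on it, and put $W = H^0(K_C(E))$. We view $\alpha = (\alpha_0,\dots,\alpha_4) \in W^5$ as the linear map $V \to W$ given by $\alpha(q) = \sum q_i\alpha_i$. For sections $x=(x_0,\dots,x_4)$ of any line bundle on $C$, define
\[R(x) = \Big\{\alpha \in W^5 : \sum \alpha_ix_i = 0 \text{ and } \sum \alpha_i'x_i = 0\Big\}.\]
Derivatives are taken in any local coordinate and trivialization. Given the first equation, the second is independent of these choices and is equivalent to $\sum \alpha_ix_i'=0$. So if $x$ defines an embedding, the equations say that the value of $\alpha$ at each point $p$ annihilates $\hat T_pC$. By Serre duality,
\begin{equation}\label{serre}
R(x) = H^0(M_C^\vee \otimes K_C(E)) = H^1(M_C(-E))^\vee.
\end{equation}

\begin{prop}\label{degree}
If $\rho(d,g) \geq 0$, then $\delta(d+1,g) \leq \max(0,\delta(d,g)-2)$.
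\end{prop}

\begin{proof}
Let $x$ embed $C$ as a general BN-curve of degree $d$, let $E$ be general of degree $n$, and put $k = \dim R(x)$. We will find a series $y$ of degree $d+1$ with $\dim R(y) \leq \max(0,k-2)$.

First, there is a nonzero $q \in V$ for which the map $R(x) \to W$, $\alpha \mapsto \alpha(q)$, has rank at least $\min(2,k)$. This is clear if $k \leq 1$. Otherwise take independent $\alpha,\beta \in R(x)$, and suppose that $\beta(q) = c(q)\alpha(q)$ for some scalar $c(q)$ whenever $\alpha(q) \neq 0$. If $\alpha(q)$ and $\alpha(q')$ are independent, then $c(q)=c(q+q')=c(q')$. Now $\alpha$ has rank at least $2$, since otherwise $\sum\alpha_ix_i=0$ would give a linear relation among the $x_i$. So $c$ is constant, contradicting the independence of $\alpha$ and $\beta$.

Fix such a $q$ and a general point $p \in C$, and let
\[\Lambda = \{\alpha \in W^5 : \alpha(q) \text{ vanishes to order at least $2$ at } p\}.\]
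Two independent elements of $W$ have nonzero Wronskian, so $\dim (R(x) \cap \Lambda) = \max(0,k-2)$.

Let $\G$ parameterize line bundles of degree $d+1$ on $C$, trivialized at $p$, together with five independent sections $y$. It is a frame bundle over $G^4_{d+1}(C)$, and evaluation at $p$ is a morphism $\ev \colon \G \to V$. The locus $\ev^{-1}(0)$ comes from the series of degree $d$ by adding the base point $p$. In particular it contains $x$, and this does not change $R(x)$. Its codimension is $\rho(d+1,g)-\rho(d,g)=5$, while every component of $\ev^{-1}(\langle q\rangle)$ has codimension at most $4$. Hence $x$ is a limit of points $y \in \G$ for which $y(p)$ is a nonzero multiple of $q$.

For such a $y$, evaluating the two equations of $R(y)$ at $p$ shows that $R(y) \subset \Lambda$. If $y$ is close to $x$, semicontinuity gives
\[\dim R(y) = \dim (R(y) \cap \Lambda) \leq \dim (R(x) \cap \Lambda) = \max(0,k-2).\]
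The same bound then holds for a general BN-curve of degree $d+1$. Write $\chi = \chi(d,g)$, so that $\chi(d+1,g)=\chi+2$ and $a_n(d,g) = \chi-3n+k$. By \eqref{serre},
\[a_n(d+1,g) \leq \max\big(\chi+2-3n,\ a_n(d,g)\big).\]
As this holds for every $n$, the proposition follows.
\end{proof}

\section{Degeneration with a Canonical Curve}\label{canonical}

\textbf{Setup.} Let $\Q=(Q_1,Q_2,Q_3)$ be three quadrics, viewed as a bilinear form with values in $\cc^3$. At a common zero $p$, define the cross product $\tau_p \in V/\langle p\rangle$ by
\[Q_1(p,\cdot) \wedge Q_2(p,\cdot) \wedge Q_3(p,\cdot) = \det(p,\tau_p,\cdot,\cdot,\cdot).\]
It is a polynomial function of $\Q$. It vanishes if the three linear forms are dependent, and spans their common kernel in $V/\langle p \rangle$ otherwise.

Suppose that $\Q$ cuts out a smooth curve $X$, a canonical curve of degree $8$ and genus $5$. Since $\tau_{cp}=c^2\tau_p$, sending $p$ to the velocity of $p+v\tau_p$ at $v=0$ is an isomorphism $\O_X(-1) \to T_X$. Thus
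\[d\Q \colon M_X \xrightarrow{\ \sim\ } \O_X(1)^{\oplus 3} \simeq K_X^{\oplus 3}, \qquad \text{and} \qquad H^0(M_X) = \Hom(V,\cc^3).\]
Now let $X$ be a component of a curve $Y$, meeting the rest of $Y$ along $\Gamma$. At each $p \in \Gamma$ apply Lemma~\ref{node} with $\tau=\tau_p$ and with a tangent vector $t=t_p$ to the other branch. For $\sigma \in H^0(M_Y)$, the triple of differentials $d\Q(\sigma_X)$ has residue $r_p\Q(p,t_p)$ at $p$. Therefore
\begin{equation}\label{residue}
\sum_{p \in \Gamma} r_p\,\Q(p,t_p) = 0.
\end{equation}

\subsection{Raising the genus by 10}

\begin{prop}\label{genus}
If $\rho(d,g) \geq 0$, then $\delta(d+8,g+10) \leq \max(0,\delta(d,g)-3)$.
\end{prop}

\begin{proof}
Let $C$ be a general BN-curve of degree $d$ and genus $g$, and let $E$ be general of degree $n$. Put $R = H^0(M_C^\vee \otimes K_C(E))$ and $k=\dim R$. Choose six general points $\Gamma=\{p_1,p_2,p_3,q_1,q_2,q_3\}$ on $C$. They are in linear general position, so we can scale them to satisfy
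\[p_1+p_2+p_3 = q_1+q_2+q_3 =: w.\]
At each $p \in \Gamma$ fix a local parameter $u$ on $C$, with tangent vector $t_p$. Write the value of $\alpha \in R$ at $p$ as $\alpha_p\,du$, where $\alpha_p \in V^\vee$ annihilates $\hat T_pC$. Since $C$ spans $V$, no nonzero $\alpha$ has $\alpha_p(q)=0$ for general $p,q \in C$. Choosing the pairs $(p_i,q_i)$ one at a time, we see that
\begin{equation}\label{three}
\text{the three functionals } \alpha \mapsto \alpha_{p_i}(q_i) \text{ on } R \text{ have rank } \min(3,k).
\end{equation}

Let $U$ be the space of quadrics through $\Gamma \cup \{w\}$. For $\Q \in U^3$ put $v_p = \Q(p,t_p) \in \cc^3$, and define
\[\Psi \colon \cc^\Gamma \to \cc^3 \oplus R^\vee, \qquad \Psi(r) = \Big(\sum_{p} r_pv_p,\ \ \alpha \mapsto \sum_{p} r_p\,\alpha_p(\tau_p)\Big).\]
We claim that a general $\Q \in U^3$ has the following properties.
\begin{itemize}
\item[(a)] It cuts out a smooth curve $X$.
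\item[(b)] Both $v_{p_1},v_{p_2},v_{p_3}$ and $v_{q_1},v_{q_2},v_{q_3}$ are bases of $\cc^3$.
\item[(c)] The rank of $\Psi$ is at least $3+\min(3,k)$.
\end{itemize}

For (a), by Bertini's theorem it suffices that $U$ cut out the seven points as a scheme. Take coordinates in which the $p_i$ span the plane $x_3=x_4=0$ and the $q_i$ span the plane $x_1=x_2=0$. The points $p_1,p_2,p_3,w$ are the transverse intersection of two conics in $x_0,x_1,x_2$. These have no $x_0^2$ term, so they lie in $U$. The same holds in the other plane. These four quadrics and $x_1x_3,x_1x_4,x_2x_3,x_2x_4$ cut out the seven reduced points.

The remaining conditions are open on $U^3$, so each may be checked at one triple, which need not define a curve. For $\{i,j,l\}=\{1,2,3\}$, take
\[Q_i = f_ih_i, \qquad \text{where } \ker f_i = \langle p_i,q_1,q_2,q_3\rangle \text{ and } \ker h_i = \langle p_j,q_j,p_l,q_l\rangle.\]
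Then $Q_i \in U$. At $q_i$, the quadrics $Q_j$ and $Q_l$ are singular, while $Q_i(q_i,\cdot)$ is a nonzero multiple of $f_i$. The hyperplane $\ker f_i$ is spanned by general points of $C$, so it is transverse to $C$. Hence $\tau_{q_i}=0$, and $v_{q_i}$ is a nonzero multiple of the $i$th standard basis vector. This proves the second half of (b), and the first half follows by exchanging the $p_i$ with the $q_i$.

At $p_i$, the forms $Q_i(p_i,\cdot)$, $Q_j(p_i,\cdot)$, $Q_l(p_i,\cdot)$ are nonzero multiples of $f_i$, $h_j$, $h_l$. We have $\ker h_j \cap \ker h_l = \langle p_i,q_i,p_j-q_j\rangle$ and $f_i(p_j-q_j) \neq 0$, so their common kernel is $\langle p_i,q_i\rangle$. Hence $\tau_{p_i}$ is a nonzero multiple of $q_i$. The matrix of $\Psi$ is therefore block triangular. One diagonal block is $(v_{q_1},v_{q_2},v_{q_3})$, and the other consists of nonzero multiples of the functionals in \eqref{three}. This proves (c).

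Now fix a general $\Q$, and let $Y = C \cup_\Gamma X$. The branches at each node have distinct tangents because $v_p \neq 0$. By Lemma~\ref{bn}, $Y$ is a BN-curve of degree $d+8$ and genus $g+10$. Regard $w$ as a point of $X$, and let $\sigma \in H^0(M_Y(-E-w))$.

For $\alpha \in R$, the differential $\alpha(\sigma_C)$ is regular away from $\Gamma$ and has residue $r_p\alpha_p(\tau_p)$ at $p$. The residue theorem on $C$, together with \eqref{residue}, gives $\Psi(r)=0$. By (c), $r$ lies in a space of dimension at most $\max(0,3-k)$.

If $r=0$, then $\sigma_C \in H^0(M_C(-E))$. If also $\sigma_C=0$, then $\sigma$ vanishes at the nodes. By Lemma~\ref{node}(3), $\sigma_X$ then corresponds to a linear map $\phi \colon V \to \cc^3$ with $\phi(p) \in \langle v_p\rangle$ for all $p \in \Gamma$. But
\[\textstyle\sum_i \phi(p_i) = \sum_i \phi(q_i) = \phi(w) = 0,\]
so $\phi$ vanishes on $\Gamma$ by (b), and $\sigma=0$. Writing $\chi=\chi(d,g)$, we have shown that
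\[a_{n+1}(d+8,g+10) \leq a_n(d,g)+\max(0,3-k) = \max\big(a_n(d,g),\ \chi+3-3n\big).\]
Since $\chi(d+8,g+10)=\chi+6$, this is the required bound on $a_m(d+8,g+10)$ for every $m \geq 1$. The case $m=0$ follows from $a_0 \leq a_1+3$.
\end{proof}

\subsection{Genus 7, 8 and 9}

\begin{prop}\label{secants}
For $k \in \{2,3,4\}$ we have $a_5(8+k,5+k) \leq \max(0,k-3)$. Consequently $\delta(10,7) \leq 1$ and $\delta(11,8)=\delta(12,9)=0$.
\end{prop}

\begin{proof}
The second statement follows from the first by \eqref{onetwist}, as $\chi(8+k,5+k)=12+k$.

Let $X$ be as in the setup, and choose general points $p_1,\dots,p_5,q_1,\dots,q_k$ on it. Let $Y$ be the union of $X$ and the secant lines $L_j = \overline{p_jq_j}$ for $j \leq k$. By Lemma~\ref{bn}, this is a BN-curve of degree $8+k$ and genus $5+k$. Put $v_j=\Q(p_j,q_j)$. Because $X$ spans $V$, the vectors $\Q(p,q)$ with $p,q \in X$ span $\cc^3$. So $v_1,\dots,v_k$ have rank $\min(3,k)$.

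Let $\sigma \in H^0(M_Y)$ vanish at $p_1,\dots,p_5$. Then $r_{p_j}=0$, and \eqref{residue} reads $\sum r_{q_j}v_j=0$. So $r$ lies in a space of dimension $\max(0,k-3)$. By Lemma~\ref{semi}, it is enough to show that $r=0$ forces $\sigma=0$.

Suppose $r=0$, and let $\phi \colon V \to \cc^3$ correspond to $\sigma_X$. Lemma~\ref{node}(3) gives $\phi(p_i)=c_iv_i$ for some scalars $c_i$ when $i \leq k$, while $\phi(p_i)=0$ when $i>k$. If $y_1,\dots,y_5$ is the basis of $V^\vee$ dual to $p_1,\dots,p_5$, then
\[\phi = \sum_{i \leq k} c_i\,y_i\,v_i.\]
Two general tangent lines to $X$ are skew, so $\hat T_{p_j}X+\hat T_{q_j}X$ is the kernel of a linear form $h_j$. Since $h_j$ kills $\hat T_{q_j}X$, we have $h_j = \lambda_j \circ \Q(q_j,\cdot)$ for a nonzero linear form $\lambda_j$ on $\cc^3$. The bundle $M_{L_j}$ is trivial with fiber $V/\langle p_j,q_j\rangle$, so $\sigma_{L_j}$ is a constant vector. It is killed by $h_j$, by Lemma~\ref{node}(3) at $p_j$. By Lemma~\ref{node}(2) at $q_j$, so is $\sigma_X(q_j)$. In other words $\lambda_j(\phi(q_j))=0$, that is,
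\[\sum_{i \leq k} m_{ji}\,c_i = 0 \quad \text{for all } j \leq k, \qquad \text{where } m_{ji} = y_i(q_j)\,\lambda_j(v_i).\]

We claim that $(m_{ji})$ is invertible. Its diagonal entries vanish, since $\lambda_j(v_j)=h_j(p_j)=0$. The other entries are nonzero, since the points are general and $\lambda_j$ depends only on $p_j$ and $q_j$. This settles $k=2$. For $k \geq 3$, the matrix is still defined when $q_j=p_{j+1}$ for all $j$, with indices taken modulo $k$, and it suffices to check invertibility there. Then $m_{ji}=0$ unless $i=j+1$, and
\[m_{j,j+1} = \lambda_j(\Q(p_{j+1},p_{j+2})) = h_j(p_{j+2}).\]
This is nonzero, as $h_j$ depends only on $p_j$ and $p_{j+1}$. The claim follows.

Thus $\sigma_X=0$, and $\sigma$ vanishes at every node. The vector $\sigma_{L_j}$ now lies in the images of both $\hat T_{p_j}X$ and $\hat T_{q_j}X$ in $V/\langle p_j,q_j\rangle$. These are distinct lines, so $\sigma=0$.
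\end{proof}

\section{Curves of Small Genus}\label{small}

Say that a smooth BN-curve $C$ has \defi{type} $(b_1,b_2,b_3)$ if there are subbundles $0=M_0 \subset M_1 \subset M_2 \subset M_3=M_C$ whose quotients $B_j=M_j/M_{j-1}$ are line bundles with $h^0(B_j)=b_j$. General points impose independent conditions on the sections of a line bundle, so in this case
\begin{equation}\label{type}
a_n(d,g) \leq \sum_j \max(0,b_j-n).
\end{equation}

\begin{prop}\label{table}
There are smooth BN-curves of the following types. Hence, by \eqref{type}, the defects are bounded as shown.
\[\begin{array}{c|cccccc}
(d,g) & (4,0) & (5,1) & (6,2) & (7,3) & (8,5) & (9,6) \\ \hline
\chi & 9 & 10 & 11 & 12 & 12 & 13 \\
\text{type} & (3,3,3) & (3,3,4) & (5,3,3) & (4,4,4) & (5,5,5) & (6,5,5) \\
\delta \leq & 0 & 0 & 2 & 0 & 3 & 3
\end{array}\]
\end{prop}

We verify this in Sections~\ref{first}--\ref{delpezzo}. Each curve there is nondegenerate with $h^1(\O_C(1)) \leq 1$, and so is a BN-curve by Lemma~\ref{bn}. The geometry is classical, and the filtrations for $g \geq 2$ also appear in \cite[\S 1.1]{cjl}.

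\subsection{Degree 4, genus 0 and degree 8, genus 5}\label{first}

For the rational normal curve $(s^4,s^3t,\dots,t^4)$, the covector $(t^2,-2st,s^2,0,0)$ and its two shifts form a basis of $M_C^\vee$ at every point. So $M_C \simeq \O_{\pp^1}(2)^{\oplus 3}$. For a smooth intersection of three quadrics, $M_C \simeq K_C^{\oplus 3}$.

\subsection{Degree 5, genus 1 and degree 6, genus 2}\label{scroll}

Let $C$ be general of genus $g \in \{1,2\}$ and degree $g+4$. Take a line bundle $P$ of degree $2$ with independent sections $s,t$. Then $\O_C(1) = P^{2}(Z)$, where $Z$ is effective of degree $g$ and $H^0(\O_C(Z))$ is spanned by one section $z$. Complete $zs,zt$ to a basis of $H^0(P(Z))$ by a section $y$. By the base-point-free pencil trick,
\[(x_0,\dots,x_4) = (zs^2,\ zst,\ zt^2,\ ys,\ yt)\]
is a basis of $H^0(\O_C(1))$. So $C$ lies on the smooth cubic scroll $S$ defined by the $2\times 2$ minors of
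$\left(\begin{smallmatrix} x_0&x_1&x_3\\ x_1&x_2&x_4\end{smallmatrix}\right)$,
and meets each ruling $F$ twice. If $H$ is the hyperplane class, then $C$ has class $2H+(g-2)F$ and $C^2=4g+4$. Hence $M_1 = N_{C/S}(-1)$ has degree $3g$.

For $Q=x_0x_2-x_1^2$, the map $dQ$ kills $M_1$ and has image $\O_C(1)(-Z)$, of degree $4$. Let $M_2$ be its kernel. Since $\deg M_C=4g+6$, the $B_j$ have degrees $(3g,\ g+2,\ 4)$. They are nonspecial, and the types are as listed.

\subsection{Degree 7, genus 3}

Take three general quadrics containing a line $L$. On the blowup along $L$, with exceptional divisor $\Sigma = L \times \pp^2$, they give general members of the very ample system $|2H-\Sigma|$. So they meet in a smooth connected curve $C$ of degree $8-1=7$, transverse to $\Sigma$. Their restrictions to $\Sigma$ form a general pencil of $3 \times 3$ matrices parameterized by $L$. Such a pencil drops rank at three distinct points $s_1,s_2,s_3$, and can be diagonalized. Thus $C$ meets $\Sigma$ once over each $s_j$, and we can choose a basis $Q_1,Q_2,Q_3$ of the net with $Q_j$ singular at $s_j$.

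By adjunction $K_C = (H-\Sigma)|_C$ has degree $4$, so $C$ has genus $3$. The map
\[d\Q \colon M_C \to \bigoplus_j \O_C(1)(-s_j)\]
is an isomorphism away from $L$. Both sides have degree $18$, so it is an isomorphism. Each summand has four sections. Moreover $C$ is nondegenerate, as $M_C$ has no nonzero map to $\O_C$.

\subsection{Degree 9, genus 6}\label{delpezzo}

Let $S$ be a smooth intersection of two quadrics, and $L \subset S$ a line. The class $H+L$ is base-point-free, being the pullback of the anticanonical class under the contraction of $L$. So $2H+L$ is very ample, and contains a smooth curve $C$ of degree $9$. By adjunction $K_C = \O_C(1)(C \cap L)$, where $C \cap L$ is one point. Hence $g=6$ and $h^1(\O_C(1))=1$. The normal bundle sequence of $C \subset S$ is
\[0 \to K_C \to M_C \to \O_C(1)^{\oplus 2} \to 0,\]
which gives the type $(6,5,5)$. This completes the proof of Proposition~\ref{table}. \qed

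\subsection{Degeneration with an elliptic quartic}

In the last three cases we attach a curve lying in a hyperplane. This is a very simple instance of the method used in \cite{section} and \cite[\S 3]{p4}.

\begin{prop}\label{elliptic}
We have $\delta(8,4)=\delta(9,5)=\delta(10,6)=0$.
\end{prop}

\begin{proof}
Let $C$ be the curve above with $(d,g)=(4,0)$, $(5,1)$ or $(6,2)$, and let $(b_1,b_2,b_3)$ be its type. Four general points $\Gamma=\{p_1,\dots,p_4\}$ of $C$ span a hyperplane $H=\{h=0\}$ transverse to $C$. The lines in $H$ through $p_i$ correspond to the $1$-dimensional subspaces $\ell_i \subset M_C|_{p_i}$.

For general $\ell_1,\dots,\ell_4$ there is a smooth elliptic quartic $X \subset H$ with tangent line $\ell_i$ at $p_i$. Indeed, take any smooth elliptic quartic $X_0$, and move four general points of it to $\Gamma$. Since $h^0(\O_{X_0}(2)(-2\Gamma))=0$, the quadrics of $H$ tangent to $X_0$ along $\Gamma$ are just the pencil defining $X_0$. So these eight conditions are independent, and nearby tangent lines define a nearby pencil.

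By Lemma~\ref{bn}, $Y = C \cup_\Gamma X$ is a BN-curve of degree $d+4$ and genus $g+4$. For $n \geq 4$, take general effective divisors $F$ of degree $4$ on $X$ and $E$ of degree $n-4$ on $C$. Let $\sigma \in H^0(M_Y(-E-F))$. The function $h(\sigma_X)$ lies in $H^0(\O_X(\Gamma-F))=0$. As $C$ is transverse to $H$, Lemma~\ref{node}(1) shows that all $r_{p_i}$ vanish. Then $\sigma_X$ is a section of $N_{X/H}(-1)(-F) = \O_X(1)(-F)^{\oplus 2}$, so it is zero. By Lemma~\ref{node}(3),
\[a_n(d+4,g+4) \leq \dim\{\sigma \in H^0(M_C(-E)) : \sigma(p_i) \in \ell_i \text{ for all } i\}.\]

The right side can only increase when the $\ell_i$ are specialized. Given $e_1+e_2+e_3=4$, choose $e_j$ of them to lie in $M_j$ but not in $M_{j-1}$. At each of the other $4-e_j$ points, a vector of $M_j$ that lies in $\ell_i$ maps to zero in $B_j$. Filtering our space of sections by the $M_j$ therefore gives
\[a_n(d+4,g+4) \leq \sum_j \max(0,\ b_j+e_j-n) \qquad (n \geq 4).\]
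In the three cases we can arrange that $(b_j+e_j)$ is $(4,4,5)$, $(4,5,5)$ and $(5,5,5)$. Then $a_5=0$ and $a_4 \leq \chi-12$, where $\chi=13$, $14$ and $15$ respectively. So the defect is zero.
\end{proof}

\section{Proofs of the Main Results}\label{proofs}

\subsection{Proof of Theorem~\ref{main}(1)}

Let $d_{\min}$ be the least $d$ with $\rho(d,g) \geq 0$. Propositions~\ref{table} and~\ref{secants} give:
\[\begin{array}{c|cccccccccc}
g & 0&1&2&3&4&5&6&7&8&9 \\ \hline
d_{\min} & 4&5&6&7&8&8&9&10&11&12 \\
\delta(d_{\min},g) \leq & 0&0&2&0&0&3&3&1&0&0
\end{array}\]
Here the entry for $g=4$ comes from Proposition~\ref{elliptic}, which also gives $\delta(9,5)=\delta(10,6)=0$. By Proposition~\ref{degree}, for $g \leq 9$ the defect is zero outside the four exceptional pairs, and it is always at most $3$. For $g \geq 10$ we have $\rho(d-8,g-10)=\rho(d,g)$, so Proposition~\ref{genus} and induction give $\delta(d,g)=0$.

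It remains to see that the exceptions occur. For $(d,g) \in \{(8,5),(9,6),(10,7)\}$ we have $h^0(\O_C(2)) = 2d-g+1<15$, so $C$ lies on a quadric $Q$. The map $dQ \colon M_C \to \O_C(1)$ is nonzero because $C$ is nondegenerate, so it is onto on $H^1$. As $\chi(\O_C(1))=4<5$, we get $h^1(M_C) \neq 0$.

For $(d,g)=(6,2)$, let $G$ be any effective divisor, of degree $e \geq 0$, and let $E$ be general of degree $e+4$. Then $\chi(M_C(G-E))=-1$. But the subbundle $M_1(G-E)$ from Section~\ref{scroll} has degree $2$, and so has a section. Hence no twist $M_C(G)$ satisfies interpolation. \qed

\subsection{Proof of Theorem~\ref{main}(2) and Corollary~\ref{notwist}}

If $M$ satisfies interpolation, then so does $M(G)$ for every effective divisor $G$. Indeed, one may test $M(G)$ on the divisors $G+E$ and on the subdivisors of $G$.

We have $N_C(-D) \simeq M_C(z)$, where the omitted point $z$ is a general point of $C$. So only the exceptional pairs need attention, and we have just seen that interpolation fails for $(6,2)$.

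For $(8,5)$ and $(9,6)$, by semicontinuity we may use the curves of Sections~\ref{first} and~\ref{delpezzo}. There each $B_j$ has $h^1=1$, so $B_j(z)$ is nonspecial with $b_j$ sections. Since the $b_j$ differ by at most $1$, for general $E$ the three bundles $B_j(z-E)$ either all have $h^0=0$ or all have $h^1=0$. So $M_C(z)$ satisfies interpolation.

For $(10,7)$, let $E$ be general of degree $5$. Proposition~\ref{secants} gives $h^0(M_C(-E))=0$, and hence $h^1(M_C(-E))=1$. The generator of the dual space \eqref{serre} does not vanish at the general point $z$. Therefore
\[h^1(M_C(z)(-E))=0 \qquad \text{and} \qquad h^0(M_C(z)(-E-z))=0.\]
So $M_C(z)$ satisfies interpolation, and Theorem~\ref{main} is proved.

Finally, $N_C$ is the twist of $N_C(-D)$ by an effective divisor, so it satisfies interpolation when $(d,g) \neq (6,2)$. For $(6,2)$ it is one of the twists $M_C(G)$ excluded above. \qed

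\end{document}
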